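\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Exact strong-nonlinearity law for a minimalist thermal diode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two interacting classical particles, each attached to a Langevin bath, one of them in an on-site potential $\epsilon x^{2n}/2n$. The heat current through this diode has been known to first order in $\epsilon$, where rectification is necessarily small. We determine it for large $\epsilon$, with a proved error bound, for any fixed masses, damping coefficients, coupling strength and temperatures. The interface and the second particle may also be nonlinear. The conductivity decays with an anomalous power of $\epsilon$, equal to $19/20$ in the quartic case, which differs from the prediction of the self-consistent harmonic approximation. For a harmonic interface, the ratio of the two currents obtained by exchanging the baths tends to $(T_h/T_c)^{\alpha_n}$, with $\alpha_n=(n-1)(9n+1)/[2n(3n-1)]$, independently of all other parameters. A nonlinear interface can raise this exponent, and negative differential thermal resistance appears for $n\ge3$.
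\end{abstract}

\maketitle

\section{Introduction}

Classical particles driven by heat baths are the usual setting in which one tries to derive heat transport from equations of motion~\cite{LLP,Dhar}. One effect revealed by such models is thermal rectification: the magnitude of the current changes when the baths are exchanged. It was predicted for anharmonic lattices~\cite{TPC,LWC} and later measured in mass-loaded nanotubes~\cite{Chang}.

Since the effect relies on nonlinearity, it has been hard to treat analytically. One route is to keep the dynamics linear and let its parameters depend on temperature, either by prescription~\cite{Muga} or through an effective stiffness~\cite{He,Pereira}. The latter approximation comes without an error estimate. A convergent expansion has been obtained for an anharmonic model in discrete time~\cite{PML}. The current is known exactly for two overdamped particles without on-site potentials, a problem that reduces to one particle in equilibrium~\cite{Liu}. The closest work to ours is that of Defaveri and Anteneodo~\cite{DA}, who considered two massive particles with on-site potentials and a harmonic interface, and computed the current to first order in the strength $\epsilon$ of the nonlinear forces. Their formula exhibits the role of each asymmetry, but the rectification it describes is only of order $\epsilon$. They proposed nonlinear interfaces as an extension, and these were later simulated in two-segment chains~\cite{DAA}.

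Here we treat the same two-particle diode when the nonlinearity acting on one particle is strong, so that the rectification is no longer small. We prove an asymptotically exact formula for the current, without assuming weak coupling, a small temperature difference or a harmonic interface. We also prove bounds that fix the order of magnitude of the current for every $\epsilon\ge0$.

Section~\ref{sec:system} specifies the model. Section~\ref{sec:solution} introduces the one-particle problem that controls the large-$\epsilon$ regime, and Sec.~\ref{sec:heat} gives the heat flow. The consequences for rectification are drawn in Sec.~\ref{sec:diode}, followed by final remarks in Sec.~\ref{sec:final}. The longer proofs are in the Appendix.

\section{The system}
\label{sec:system}

Particles $A$ and $B$ have coordinates $x$ and $y$ and Hamiltonian
\begin{equation}
H=\frac{p_A^2}{2m_A}+\frac{p_B^2}{2m_B}+\epsilon V^{nl}(x)+W(x,y),\qquad
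W=\frac{k_A}{2}x^2+V_B(y)+V_I(x-y).
\end{equation}
They obey
\begin{equation}
m_A\ddot x+\gamma_A\dot x=-\partial_xH+\eta_A,\qquad
m_B\ddot y+\gamma_B\dot y=-\partial_yH+\eta_B,
\end{equation}
where $\gamma_j>0$ and the $\eta_j$ are independent Gaussian white noises of intensity $2\gamma_jT_j$ (with $k_{\rm B}=1$).

All potentials are smooth, with polynomially bounded derivatives. We assume that, for some $c,C>0$,
\begin{itemize}
\item[(i)] $V^{nl}(x)=x^{2n}/2n+O(x^{2n+1})$ near $x=0$, with an integer $n\ge2$, and $x\,dV^{nl}/dx\ge cV^{nl}$ for all $x$;
\item[(ii)] $W\ge c(x^2+y^2)-C$ and $x\partial_xW+y\partial_yW\ge cW-C$;
\item[(iii)] $V_I''$ does not vanish identically.
\end{itemize}
The basic example is the power-law diode of Ref.~\cite{DA},
\begin{equation}\label{eq:basic}
V^{nl}=x^{2n}/2n,\qquad V_B=k_By^2/2,\qquad V_I=k_I(x-y)^2/2 .
\end{equation}
Power-law or sinusoidal terms of any fixed strength may be added to $V_B$, and the interface may be a power law.

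There is a unique stationary state (Appendix~A1), whose averages we denote by $\langle\cdot\rangle$. The heat current and the conductivity are
\begin{equation}
J=\langle V_I'(x-y)\,\dot y\rangle,\qquad \kappa=J/\Delta T,\qquad \Delta T=T_A-T_B\ne0 .
\end{equation}
The constants $c,C$, and those implied by $O(\cdot)$, may change from line to line. They do not depend on $\epsilon$, and they are uniform for $T_A,T_B$ in compact subsets of $(0,\infty)$.

Results are stated in the original units. In the derivations we set both masses to one, by using $\sqrt{m_A}\,x$ and $\sqrt{m_B}\,y$ as coordinates, with momenta $p$ and $r$. This preserves (i) and (ii) and amounts to
\begin{equation}\label{eq:units}
\gamma_j\to\gamma_j/m_j,\qquad \epsilon\to\epsilon/m_A^n,\qquad
\lambda\equiv-\partial_x\partial_yW=V_I''\to V_I''/\sqrt{m_Am_B}.
\end{equation}

\section{Strong-nonlinearity solution}
\label{sec:solution}

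For large $\epsilon$, particle $A$ is confined to a width of order $\delta=\epsilon^{-1/2n}$ and typically oscillates much faster than $B$. The well $U=\epsilon x^{2n}/2n$ has a flat bottom, however, so its low-energy orbits are slower. For these orbits the noise competes with the anharmonic force, as described by the generator
\begin{equation}
L_*=p\,\partial_x-U'(x)\,\partial_p+\gamma_AT_A\,\partial_p^2 .
\end{equation}
This is the undamped noisy oscillator studied in Ref.~\cite{MM}. Its time, length and velocity scales are
\begin{equation}\label{eq:scales}
\tau=\big[\epsilon(\gamma_AT_A)^{n-1}\big]^{-1/(3n-1)},\qquad
\ell=(\gamma_AT_A\tau^3)^{1/2},\qquad v=\ell/\tau .
\end{equation}
With $x=\ell X$ and $p=vP$, we have $L_*=L_0/\tau$ and $(p^2/2+U)/T_A=\xi E$, where
\begin{equation}
L_0=P\,\partial_X-X^{2n-1}\partial_P+\partial_P^2,\qquad
E=\frac{P^2}{2}+\frac{X^{2n}}{2n},\qquad \xi=\gamma_A\tau .
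\end{equation}
The operator $L_0$ contains no parameter except $n$. We call a function odd if it changes sign under $(X,P)\to(-X,-P)$, and we write $\beta=(n-1)/2n$.

\begin{lemma}\label{lem:Phi}
The equation $L_0\Phi=-X$ has exactly one smooth, bounded, odd solution on $\mathbb R^2$. The number
\begin{equation}
I_n=\iint(\partial_P\Phi)^2\,dX\,dP
\end{equation}
is finite and positive, and $\iint X\Phi\,e^{-\xi E}\,dX\,dP=I_n+O(\xi^\beta)$ as $\xi\to0$.
\end{lemma}

The proof is in Appendix~A2. In the original variables, $\phi(x,p)=\ell\tau\,\Phi(X,P)$ satisfies
\begin{equation}\label{eq:phi}
L_*\phi=-x,\qquad s\equiv\sup|\phi|=O(\tau^{5/2}).
\end{equation}
Let $\mu(\cdot)$ be the average with weight $e^{-(p^2/2+U)/T_A}$, and define
\begin{equation}
\zeta=\mu(x\phi)/T_A .
\end{equation}
Since $\iint e^{-\xi E}dX\,dP=Z_n\,\xi^{\beta-1}$, with $Z_n=2\sqrt{2\pi}\,(2n)^{1/2n}\,\Gamma(1+1/2n)$, Lemma~\ref{lem:Phi} gives
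\begin{equation}\label{eq:zeta}
\zeta=\mathcal C_n\,\gamma_A^{-3}\,\xi^{5-\beta}\,\big[1+O(\xi^\beta)\big],\qquad \mathcal C_n=I_n/Z_n .
\end{equation}

{\bf Note:} The noise term in $L_0$ cannot be treated as a perturbation. For $n=2$, the odd solution without it is $2^{-1/2}\arctan(\sqrt2P/X^2)$, and the square of its $P$-derivative is not integrable at the origin. Thus $I_n$ is determined by the region $E\sim1$, which carries only a fraction $\sim\xi^{1-\beta}$ of the thermal weight.

\section{Heat flow}
\label{sec:heat}

Particle $B$ enters the result through the mean square stiffness of the interface with $A$ held at the origin,
\begin{equation}
\mathcal K(T)=\frac{\int V_I''(-y)^2\,e^{-W(0,y)/T}\,dy}{\int e^{-W(0,y)/T}\,dy}>0 .
\end{equation}
For a harmonic interface, $\mathcal K=k_I^2$.

\begin{theorem}\label{thm:main}
Assume (i)--(iii) and let $\bar m_A=m_A/\gamma_A^2$. As $\epsilon\to\infty$,
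\begin{equation}\label{eq:main}
J=\mathcal C_n\,\frac{m_A^2\,\mathcal K(T_B)}{m_B\,\gamma_A^3}\;
\frac{T_A-T_B}{\big(\epsilon\,\bar m_A^{\,n}\,T_A^{n-1}\big)^{\nu_n}}\;\big[1+O(\epsilon^{-\omega_n})\big],
\end{equation}
where $\mathcal C_n>0$ depends only on $n$, and
\begin{equation}
\nu_n=\frac{9n+1}{2n(3n-1)},\qquad \omega_n=\frac{n-1}{4n(3n-1)} .
\end{equation}
\end{theorem}

The link between the nonequilibrium state and Sec.~\ref{sec:solution} is the following estimate, proved in Appendix~A3.

\begin{proposition}\label{prop:key}
For unit masses and $\epsilon\ge1$, we have $\kappa\ge0$ and
\begin{equation}\label{eq:key}
\big|\kappa-\zeta\,\mathcal K(T_B)\big|\le C\big[\delta^2s+(s+\delta^2)\sqrt\kappa\,\big].
\end{equation}
\end{proposition}

{\it Proof of Theorem~\ref{thm:main}.} By Eq.~(\ref{eq:scales}), $\delta^2=O(\tau^{3-1/n})=O(\tau^{5/2})$, because $n\ge2$. With $\kappa_*=\zeta\mathcal K(T_B)$, Eqs.~(\ref{eq:phi}) and (\ref{eq:key}) give
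\[
|\kappa-\kappa_*|\le C\tau^{5/2}\big(\tau^{5/2}+\sqrt\kappa\big).
\]
By Eq.~(\ref{eq:zeta}), $\kappa_*$ is of exact order $\tau^{5-\beta}$, so $\sqrt{\kappa_*}\ge\tau^{5/2}$ for large $\epsilon$. Dividing by $\sqrt\kappa+\sqrt{\kappa_*}$, we find $|\sqrt\kappa-\sqrt{\kappa_*}|\le C\tau^{5/2}$. Hence $\kappa=\kappa_*[1+O(\tau^{\beta/2})]$. Finally, insert $\xi=(\epsilon T_A^{n-1}/\gamma_A^{2n})^{-1/(3n-1)}$ in Eq.~(\ref{eq:zeta}) and restore the masses with Eq.~(\ref{eq:units}). \hfill$\square$

\medskip
Equation~(\ref{eq:main}) has the form expected if $A$ acted on $B$ as an additional weak bath at temperature $T_A$. In particular, $k_A$ and $\gamma_B$ drop out. For the quartic case of Eq.~(\ref{eq:basic}),
\begin{equation}
J\simeq\mathcal C_2\,\frac{k_I^2\,m_A^{1/10}\,\gamma_A^{4/5}}{m_B}\,\frac{T_A-T_B}{(\epsilon T_A)^{19/20}} .
\end{equation}

For uniformly convex interfaces, the same exponent describes the whole range of nonlinearities (Appendix~A4).

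\begin{theorem}\label{thm:all}
If in addition $\inf V_I''>0$, then for every $\epsilon\ge0$,
\begin{equation}
c\,(1+\epsilon)^{-\nu_n}\le\kappa\le C\,(1+\epsilon)^{-\nu_n}.
\end{equation}
\end{theorem}

{\bf Note:} For the model (\ref{eq:basic}), the first-order correction of Ref.~\cite{DA} equals the result of shifting the stiffness in the linear conductivity $\kappa_0$ to
\[
k_{\rm eff}=k_A+\epsilon\,(2n-1)!!\,\langle x^2\rangle^{n-1}.
\]
Making this shift self-consistent, as in Ref.~\cite{He}, gives $k_{\rm eff}\propto(\epsilon T_A^{n-1})^{1/n}$ at large $\epsilon$. Since $\kappa_0\propto k_{\rm eff}^{-2}$ there, it predicts the exponent $2/n$. But $\nu_n<2/n$ for all $n\ge2$ (Table~\ref{tab}). By Theorem~\ref{thm:main}, that approximation underestimates the current by a factor that diverges with $\epsilon$.

\begin{table}[h]
\begin{tabular}{|c|cc|cc|}
\hline
 & \multicolumn{2}{c|}{exact} & \multicolumn{2}{c|}{self-consistent}\\
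$n$ & $\nu_n$ & $\alpha_n$ & $2/n$ & $2(n-1)/n$\\
\hline
2 & 19/20 & 19/20 & 1 & 1\\
3 & 7/12 & 7/6 & 2/3 & 4/3\\
4 & 37/88 & 111/88 & 1/2 & 3/2\\
$\to\infty$ & 0 & 3/2 & 0 & 2\\
\hline
\end{tabular}
\caption{Exponents in $\kappa\propto\epsilon^{-\nu_n}T_A^{-\alpha_n}$, and their values in the self-consistent harmonic approximation.}
\label{tab}
\end{table}

\section{Diode effect}
\label{sec:diode}

Fix $T_h>T_c$. Let $J_{AB}$ be the current when $(T_A,T_B)=(T_h,T_c)$, and $J_{BA}$ the current after exchanging the baths. The prefactor in Eq.~(\ref{eq:main}) cancels in their ratio, so
\begin{equation}\label{eq:R}
R\equiv\frac{|J_{BA}|}{|J_{AB}|}
=\Big(\frac{T_h}{T_c}\Big)^{\alpha_n}\,\frac{\mathcal K(T_h)}{\mathcal K(T_c)}\,\big[1+O(\epsilon^{-\omega_n})\big],
\qquad
\alpha_n=(n-1)\nu_n=\frac{(n-1)(9n+1)}{2n(3n-1)} .
\end{equation}
The rectification factor of Ref.~\cite{DA} is $\chi=2|R-1|/(R+1)$.

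\subsection{Harmonic interface}

Here $\mathcal K$ is constant, and
\begin{equation}\label{eq:Rharm}
\lim_{\epsilon\to\infty}R=\Big(\frac{T_h}{T_c}\Big)^{\alpha_n},\qquad
\lim_{\epsilon\to\infty}\chi=2\tanh\Big(\frac{\alpha_n}{2}\ln\frac{T_h}{T_c}\Big).
\end{equation}
The diode conducts better when the strongly nonlinear particle is cold, which is the direction found at first order in Ref.~\cite{DA}. At first order, the size of the effect depends on all the parameters and is reduced by a stiff interface or a large mass. The limit (\ref{eq:Rharm}) is independent of $k_I$, $k_A$, the masses, the damping coefficients and the whole potential $V_B$. It exceeds any given value if $T_h/T_c$ is large enough.

For the model (\ref{eq:basic}), rescaling both coordinates by $\sqrt a$ gives
\[
\kappa(\epsilon,aT_A,aT_B)=\kappa(\epsilon a^{n-1},T_A,T_B).
\]
Hence Eq.~(\ref{eq:Rharm}) is also the high-temperature limit, at fixed $T_h/T_c$, for {\it any} fixed $\epsilon>0$.

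At fixed $T_B$, the function $\epsilon^{\nu_n}J$ converges to a positive multiple of $(T_A-T_B)\,T_A^{-\alpha_n}$. This curve is increasing for $n=2$. For $n\ge3$ we have $\alpha_n>1$, and it has a maximum at
\begin{equation}
T_A^*=\frac{\alpha_n}{\alpha_n-1}\,T_B ,
\end{equation}
which is $7T_B$ for the sextic well. Thus, for $n\ge3$ and any $T_2>T_1\ge T_A^*$, the current at $T_A=T_2$ is smaller than at $T_A=T_1$ once $\epsilon$ is large enough. This proves negative differential thermal resistance for these wells.

\subsection{Nonlinear interface}

A nonlinear interface contributes the factor $\mathcal K(T_h)/\mathcal K(T_c)$, which is a ratio of equilibrium averages. For example, take $k_A>0$, $V_I(z)=k_Iz^{2l}/2l$ with an integer $l\ge1$, and $V_B$ a nonnegative multiple of $y^{2l}$. Then $\mathcal K(T)\propto T^{2-2/l}$ by scaling, and
\begin{equation}
\lim_{\epsilon\to\infty}R=\Big(\frac{T_h}{T_c}\Big)^{\alpha_n+2-2/l}.
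\end{equation}
The two nonlinearities reinforce each other. With a quartic well, passing from $l=1$ to $l=2$ raises the exponent from $19/20$ to $39/20$. For $T_h/T_c=10$, the limiting ratio goes from about $8.9$ to about $89$.

\section{Final remarks}
\label{sec:final}

We have obtained the leading behavior of the heat current through the two-particle diode at strong nonlinearity, with a controlled error and at arbitrary temperature bias. The rectification ratio has a finite limit, fixed by the order of the minimum of the strong potential and by an equilibrium average of the interface stiffness. The exponents come from the rare low-energy orbits of the strongly pinned particle, which a single effective frequency does not describe.

The result has limitations. Both currents vanish as $\epsilon^{-\nu_n}$ while their ratio converges. The error exponent is small ($\omega_2=1/40$), and we do not claim that it is optimal, so Eq.~(\ref{eq:main}) should not be expected to be numerically accurate at moderate $\epsilon$. There, Theorem~\ref{thm:all} gives only the order of magnitude, and for small $\epsilon$ the expansion of Ref.~\cite{DA} is more precise. The constant $\mathcal C_n$ is characterized by Lemma~\ref{lem:Phi} but not evaluated, although no rectification result depends on its value.

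A natural next case is that of two on-site nonlinearities diverging together, where resonances between the particles must be taken into account.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix}

Masses are equal to one throughout. We write $(p_A,p_B)=(p,r)$ and $\partial_j=\partial/\partial p_j$. We fix a smooth function $\theta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsection*{A1. Stationary state}

Define
\[
F_A=-\partial_xH+U',\qquad F_B=-\partial_yH,\qquad D_j=p_j-T_j\partial_j ,
\]
so that $\partial_yF_A=\partial_xF_B=\lambda$. The generator of the dynamics is
\begin{equation}
\mathcal L=p\,\partial_x+r\,\partial_y+(F_A-U')\,\partial_p+F_B\,\partial_r-\sum_j\gamma_jD_j\partial_j .
\end{equation}

\subsubsection*{Moments}

Add a constant to $W$ so that $W\ge1+c(x^2+y^2)$. We have $\mathcal LH=\sum_j\gamma_j(T_j-p_j^2)$, and (i) and (ii) give
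\[
\mathcal L(xp+yr)\le C(1+p^2+r^2)-c\,(\epsilon V^{nl}+W).
\]
For a small $a>0$ independent of $\epsilon$, the function $\tilde H=H+a(xp+yr)$ therefore satisfies
\[
H/2\le\tilde H\le2H,\qquad \mathcal L\tilde H\le C-c\tilde H,\qquad (\partial_j\tilde H)^2\le C\tilde H .
\]
It follows that $\mathcal L\tilde H^N\le C_N-c_N\tilde H^N$ for every integer $N\ge1$.

Noise acts on both momenta, so the dynamics is controllable and satisfies H\"ormander's bracket condition~\cite{Hor}. Together with such a Lyapunov function, these properties imply that there is a unique stationary probability measure and that it has a smooth density $\rho$~\cite{MSH,RB}. The drift inequality gives
\begin{equation}\label{eq:mom}
\langle H^N\rangle\le C_N\qquad\text{for all }\epsilon\ge0 .
\end{equation}
Stationarity of $H$, $r^2$ and $V_B(y)$ yields
\begin{equation}\label{eq:Jforms}
J=\langle rF_B\rangle=\gamma_B\big(\langle r^2\rangle-T_B\big)=\gamma_A\big(T_A-\langle p^2\rangle\big).
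\end{equation}

We write $b=\mathcal O(a)$ if $|b|\le CaH^N$ pointwise, with $C$ and $N$ independent of $\epsilon$. By Eq.~(\ref{eq:mom}), this implies $\langle b^2\rangle^{1/2}=O(a)$. The variables $x,y,p,r$ and the derivatives of $W$ are $\mathcal O(1)$.

Condition (i) makes $V^{nl}$ increase with $|x|$, so $V^{nl}\ge cx^{2n}/(1+x^{2n})$ and $\epsilon x^{2n}=\mathcal O(1)$. Also, $dV^{nl}/dx-x^{2n-1}$ is $x^{2n}$ times a smooth function with polynomially bounded derivatives. Hence, for $\epsilon\ge1$,
\begin{equation}\label{eq:sizes}
x=\mathcal O(\delta),\qquad F_A=\mathcal O(1),\qquad \partial_xF_A=\mathcal O(1/\delta).
\end{equation}

\subsubsection*{Entropy production}

The use of entropy production to control a stationary state is standard~\cite{EPR,BLLO}. We prove the form that we need. Define $u_j$ by $\rho u_j=\partial_j\rho+p_j\rho/T_j$, with $u_j=0$ where $\rho=0$ (there $\partial_j\rho=0$ as well).

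\begin{lemma}\label{lem:ent}
We have
\begin{equation}\label{eq:sigma}
\sum_j\gamma_jT_j\langle u_j^2\rangle\le\sigma\equiv J\Big(\frac1{T_B}-\frac1{T_A}\Big)=\frac{\kappa\,\Delta T^2}{T_AT_B}.
\end{equation}
In particular, $\kappa\ge0$.
\end{lemma}

{\it Proof.} Let $0\le\vartheta\le1$ be continuous, with compact support in $(0,\infty)$. Define $S$ by $S''(t)=\vartheta(t)/t$ and $S(0)=S'(0)=0$. Then $0\le S(t)\le C_\vartheta t$ and $0\le tS'-S\le t$. From $\mathcal L^*\rho=0$,
\[
\sum_j\gamma_jT_j\,\vartheta(\rho)\frac{(\partial_j\rho)^2}{\rho}
=\mathcal L^*S(\rho)+(\gamma_A+\gamma_B)\big[\rho S'(\rho)-S(\rho)\big].
\]
Integrate against $\theta_M=\theta(H/M)$. The Hamiltonian part of $\mathcal L$ annihilates $\theta_M$, so $|\mathcal L\theta_M|\le C(1+p^2+r^2)/M$. The first term on the right therefore vanishes as $M\to\infty$. Letting then $\vartheta\uparrow1$, we get
\[
\sum_j\gamma_jT_j\int\frac{(\partial_j\rho)^2}{\rho}\le\gamma_A+\gamma_B .
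\]
Since $\langle u_j^2\rangle=\int(\partial_j\rho)^2/\rho-2/T_j+\langle p_j^2\rangle/T_j^2$, the left side of Eq.~(\ref{eq:sigma}) is at most $\sum_j\gamma_j(\langle p_j^2\rangle/T_j-1)$. This equals $\sigma$ by Eq.~(\ref{eq:Jforms}). \hfill$\square$

\subsubsection*{Negligible averages}

Introduce the force-balance operators
\[
\mathcal D_A=T_A\partial_x+F_A-U',\qquad \mathcal D_B=T_B\partial_y+F_B .
\]

\begin{lemma}\label{lem:neg}
(a) Let $e=\mathcal Lg+D_Ab_A+D_Bb_B$, where $g,b_A,b_B$ and their derivatives appearing here are continuous. If $e$ and $g$ are polynomially bounded and $b_A,b_B=\mathcal O(a)$, then $\langle e\rangle=O(a\sqrt\sigma)$.

(b) If $b(x,y)$ is $C^1$ and $b,\partial_xb,\partial_yb=\mathcal O(a)$, then $\langle\mathcal D_Ab\rangle$ and $\langle\mathcal D_Bb\rangle$ are $O(a\sqrt\sigma)$.
\end{lemma}

{\it Proof.} (a) Integrate $e$ against $\theta_M\rho$ and move all derivatives onto $\theta_M\rho$. Each term containing a derivative of $\theta_M$ is bounded by $\rho(1+|u_A|+|u_B|)/M$ times a polynomial. Its integral vanishes as $M\to\infty$, by Eq.~(\ref{eq:mom}) and Lemma~\ref{lem:ent}. What remains is $\langle e\rangle=\sum_jT_j\langle u_jb_j\rangle$, and the Cauchy--Schwarz inequality concludes.

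(b) Apply (a) to
\[
\mathcal D_Ab=\mathcal L(pb)-D_A\big(p\,\partial_xb+r\,\partial_yb-\gamma_Ab\big)
\]
and to the analogous identity for $\mathcal L(rb)$. \hfill$\square$

\subsection*{A2. Strong-nonlinearity solution}

We prove Lemma~\ref{lem:Phi}. Write $z=(X,P)$ and $L_0=\mathcal A_0+\partial_P^2$. A smooth function on $\mathbb R^2\setminus\{0\}$ has degree $d$ if
\[
f(a^{1/2n}X,a^{1/2}P)=a^df(X,P)\qquad\text{for all }a>0 .
\]
It then satisfies $|f|\le CE^d$, and $\partial_Pf$ has degree $d-1/2$. The region $\{E\le M\}$ has area proportional to $M^{1-\beta}$.

\subsubsection*{High energies}

We first remove the oscillating source by correctors along the Hamiltonian orbits, a technique used for oscillator chains by Hairer and Mattingly~\cite{HM}. The flow $z_t$ of $\mathcal A_0$ has period $\Theta\propto E^{-\beta}$, and $z_{\Theta/2}=-z$. For odd $f$ of degree $d$, set
\[
\mathcal Rf(z)=\frac12\int_0^{\Theta/2}f(z_t)\,dt .
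\]
This function is odd, has degree $d-\beta$, and satisfies $\mathcal A_0\mathcal Rf=[f(-z)-f(z)]/2=-f$.

Let $\phi_0=\mathcal RX$, of degree $1/n-1/2\le0$, and $\phi_1=\mathcal R\,\partial_P^2\phi_0$. Then
\[
L_0(\phi_0+\phi_1)=-X+\partial_P^2\phi_1,
\]
and the last term has degree less than $-2$. Thus $\Phi_0=[1-\theta(E)](\phi_0+\phi_1)$ is smooth, odd and bounded, with
\begin{equation}\label{eq:Phi0}
|\partial_P\Phi_0|\le C(1+E)^{-1/2},\qquad b\equiv L_0\Phi_0+X,\qquad |b|\le C(1+E)^{-2}.
\end{equation}
It remains to find a bounded odd $w$ with $L_0w=-b$, and to set $\Phi=\Phi_0+w$.

\subsubsection*{Low energies}

The argument is in the spirit of Neveu's potential theory for recurrent processes~\cite{Neveu}. Let $Z_t$ be the diffusion generated by $L_0$, with semigroup $\Pi_t$. It does not explode, because $L_0E=1$. The function $Q=E^{-1}-\frac{2}{n+1}XPE^{-3}$ satisfies
\[
L_0Q=\frac{3n-1}{n+1}\,E^{-2}+O(E^{-3}).
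\]
Choose $E_0$ so large that $|Q|\le1$ and $L_0Q\ge E^{-2}$ for $E\ge E_0$. Let $t_0$ be the hitting time of $\mathcal B=\{E\le E_0\}$. Dynkin's formula gives $\mathbb E_z\int_0^{t_0}E(Z_t)^{-2}dt\le2$ for $z\notin\mathcal B$.

For $a>0$, the function $w_a=\int_0^\infty e^{-at}\,\Pi_tb\,dt$ is bounded and odd. Let $M_a=\sup|w_a|$. The strong Markov property and Eq.~(\ref{eq:Phi0}) give
\begin{equation}\label{eq:Ma}
M_a\le C+\sup_{\mathcal B}|w_a| ,
\end{equation}
with $C$ independent of $a$.

The density $\pi(z,\cdot)$ of $Z_1$ is continuous in $z$, by H\"ormander's theorem. It is positive almost everywhere, by Girsanov's theorem, because dropping the force $-X^{2n-1}$ leaves a nondegenerate Gaussian law. The overlap $\int\min\{\pi(z,\cdot),\pi(-z,\cdot)\}$ is thus positive, and it is lower semicontinuous by Fatou's lemma. It therefore has a minimum $q>0$ on $\mathcal B$. As $\Pi_1w_a$ is odd, for $z\in\mathcal B$ we have
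\[
|w_a(z)|\le\sup|b|+\tfrac12\big|\Pi_1w_a(z)-\Pi_1w_a(-z)\big|\le\sup|b|+(1-q)M_a .
\]
With Eq.~(\ref{eq:Ma}), this gives $M_a\le C/q$.

Since $(a-L_0)w_a=b$ as distributions, a weak-$*$ limit point of $w_a$ as $a\to0$ is a bounded odd solution of $L_0w=-b$. It is smooth because $L_0$ is hypoelliptic.

\subsubsection*{The constant $I_n$}

For smooth $f$ and a smooth compactly supported $g=g(E)$, we have $\mathcal A_0g=0$. Integrating $L_0f^2=2fL_0f+2(\partial_Pf)^2$ against $g$ gives
\begin{equation}\label{eq:energy}
\iint g\,(\partial_Pf)^2=-\iint g\,fL_0f+\frac12\iint f^2\,\partial_P^2g .
\end{equation}

If $f$ is bounded and $L_0f=0$, the choice $g=\theta(E/M)$ makes the right side $O(M^{-\beta})$. Hence $\partial_Pf=0$, and then $P\partial_Xf=0$, so $f$ is constant. This proves uniqueness among bounded odd solutions.

Next take $f=w$ and $g=\theta(E/2M)-\theta(2E/M)$, with $M\ge1$. This weight is nonnegative, equals $1$ on the shell $M\le E\le2M$, and is supported in $M/2\le E\le4M$. Equation~(\ref{eq:energy}) bounds the integral of $(\partial_Pw)^2$ over the shell by
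\[
CM^{1-\beta}\big(M^{-2}+M^{-1}\big)\le CM^{-\beta}.
\]
The same bound holds for $\Phi_0$, by Eq.~(\ref{eq:Phi0}). Summing over dyadic shells shows that $I_n<\infty$ and
\begin{equation}\label{eq:tail}
\iint_{E>M}(\partial_P\Phi)^2\le CM^{-\beta}\qquad\text{for all }M>0 .
\end{equation}
Also $I_n>0$, since otherwise $\Phi=\Phi(X)$ and $P\,\Phi'(X)=-X$ for all $P$, which is impossible.

Finally, take $f=\Phi$ and $g=e^{-\xi E}\theta(E/M)$, and let $M\to\infty$:
\[
\iint X\Phi\,e^{-\xi E}=I_n-\iint\big(1-e^{-\xi E}\big)(\partial_P\Phi)^2-\frac12\iint\Phi^2\,\partial_P^2e^{-\xi E}.
\]
By Eq.~(\ref{eq:tail}), the first integral on the right is at most $C\int_0^\infty\xi e^{-\xi M}M^{-\beta}dM=O(\xi^\beta)$. The second is bounded in absolute value by $C\iint\xi(1+\xi P^2)e^{-\xi E}=O(\xi^\beta)$. \hfill$\square$

\subsection*{A3. Heat flow}

We prove Proposition~\ref{prop:key}. Let $\epsilon\ge1$, $\Lambda(y)=\lambda(0,y)$ and $V(y)=W(0,y)$.

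We use the equation underlying Stein's method~\cite{Stein}. If $h(x)$ is bounded and continuous with $\mu(h)=0$, then
\begin{equation}\label{eq:stein}
\psi(x)=\frac{e^{U(x)/T_A}}{T_A}\int_x^\infty h\,e^{-U/T_A}
\qquad\text{solves}\qquad U'\psi-T_A\psi'=h ,
\end{equation}
and
\begin{equation}\label{eq:steinb}
|\psi|\le C\delta\sup|h|,\qquad |\psi'|\le C\sup|h| .
\end{equation}
For $x\ge0$, the first bound follows from $U(x+t)\ge U(x)+U(t)$, $t\ge0$. Convexity, $U(x+t)\ge U(x)+U'(x)t$, gives $|U'\psi|\le\sup|h|$ and hence the second. For $x<0$, use $\mu(h)=0$ to integrate from $-\infty$ instead. The same construction works in the variable $p$, with $p^2/2$ in place of $U$ and $1$ in place of $\delta$.

\subsubsection*{Expansion of the force}

Recall that $rb=D_Bb$ whenever $b$ does not depend on $r$. By Eq.~(\ref{eq:sizes}),
\[
F_B=-V'(y)+x\Lambda(y)+\mathcal O(\delta^2),
\]
and $\langle rV'\rangle=\langle\mathcal LV\rangle=0$. Equation~(\ref{eq:Jforms}) and Lemma~\ref{lem:neg}(a) then give
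\begin{equation}\label{eq:s1}
J=\langle rx\Lambda\rangle+O(\delta^2\sqrt\sigma).
\end{equation}
Likewise $J=O(\delta\sqrt\sigma)$. Since $\sigma\le C|J|$, it follows that
\begin{equation}\label{eq:sigdelta}
\sqrt\sigma=O(\delta).
\end{equation}

\subsubsection*{Elimination of the momenta}

Let $G=\mathcal D_B\Lambda=T_B\Lambda'+F_B\Lambda$. Using $L_*\phi=-x$, we compute
\[
\mathcal L(r\Lambda\phi)=-rx\Lambda+r\Lambda(F_A-\gamma_Ap)\,\partial_p\phi+r^2\Lambda'\phi+(F_B-\gamma_Br)\Lambda\phi .
\]
This can be rearranged as $\phi G-rx\Lambda=\mathcal L(r\Lambda\phi)+D_Ab_A+D_Bb_B$, with
\[
b_A=\frac{r\Lambda(F_A-\gamma_Ap)\,\phi}{T_A},\qquad
b_B=-\Big[\frac{p\,(F_A-\gamma_Ap)}{T_A}+\gamma_A-\gamma_B\Big]\Lambda\phi-r\Lambda'\phi .
\]
Both functions are $\mathcal O(s)$.

Let $h(x)$ be the average of $\phi(x,p)$ over the Maxwell distribution of $p$ at temperature $T_A$. It is continuous, odd and bounded by $s$. Stein's equation in $p$ gives $\phi-h=D_Ab$ with $|b|\le Cs$, so $(\phi-h)G=D_A(bG)$. Applying Lemma~\ref{lem:neg}(a) to these two identities, we obtain
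\begin{equation}\label{eq:s2}
\langle rx\Lambda\rangle=\langle hG\rangle+O(s\sqrt\sigma).
\end{equation}

\subsubsection*{The temperature difference}

Let $\psi$ solve Eq.~(\ref{eq:stein}) for this $h$. Then $|\psi|\le C\delta s$ and $|\psi'|\le Cs$. An integration by parts gives $\mu(xh)=T_A\,\mu(\psi)$, that is,
\begin{equation}
\mu(\psi)=\zeta,\qquad |\zeta|\le C\delta s .
\end{equation}
Since $\partial_xG=\lambda\Lambda$ and $\partial_yF_A=\lambda$,
\begin{align*}
\mathcal D_A(\psi G)&=-hG+\psi\,(T_A\lambda\Lambda+F_AG),\\
\mathcal D_B(\psi F_A\Lambda)&=\psi\,(T_B\lambda\Lambda+F_AG).
\end{align*}
The functions $\psi G$ and $\psi F_A\Lambda$, and their first derivatives, are $\mathcal O(s)$ by Eq.~(\ref{eq:sizes}). Subtracting the two identities and using Lemma~\ref{lem:neg}(b), we find
\begin{equation}\label{eq:s3}
\langle hG\rangle=\Delta T\,\langle\psi\lambda\Lambda\rangle+O(s\sqrt\sigma).
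\end{equation}

\subsubsection*{Factorization}

First, $\lambda=\Lambda+\mathcal O(\delta)$, so $\langle\psi\lambda\Lambda\rangle=\langle\psi\Lambda^2\rangle+O(\delta^2s)$.

Second, let $\psi_2$ solve Eq.~(\ref{eq:stein}) with right side $\psi-\zeta$. By Eq.~(\ref{eq:steinb}), $|\psi_2|\le C\delta^2s$ and $|\psi_2'|\le C\delta s$. We have
\[
\mathcal D_A(\psi_2\Lambda^2)=-(\psi-\zeta)\Lambda^2+\psi_2F_A\Lambda^2 .
\]
Lemma~\ref{lem:neg}(b) and Eq.~(\ref{eq:sigdelta}) give $\langle\psi\Lambda^2\rangle=\zeta\langle\Lambda^2\rangle+O(\delta^2s)$.

Third, the average of $\Lambda^2$ with weight $e^{-V/T_B}$ is $\mathcal K(T_B)$. Let $\psi_3(y)$ solve
\[
V'\psi_3-T_B\psi_3'=\Lambda^2-\mathcal K(T_B),
\]
by the formula analogous to Eq.~(\ref{eq:stein}). Condition (ii) implies $V'(y)\,{\rm sgn}\,y\ge1$ for large $|y|$, so $\psi_3$ and $\psi_3'$ are polynomially bounded, independently of $\epsilon$. Then $\mathcal D_B\psi_3=\mathcal K(T_B)-\Lambda^2+\mathcal O(\delta)$, and the same two results give $\langle\Lambda^2\rangle=\mathcal K(T_B)+O(\delta)$.

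As $|\zeta|\le C\delta s$, these three steps yield
\begin{equation}\label{eq:s4}
\langle\psi\lambda\Lambda\rangle=\zeta\,\mathcal K(T_B)+O(\delta^2s).
\end{equation}
Combining Eqs.~(\ref{eq:s1}), (\ref{eq:s2}), (\ref{eq:s3}) and (\ref{eq:s4}),
\[
J=\Delta T\,\big[\zeta\,\mathcal K(T_B)+O(\delta^2s)\big]+O\big((s+\delta^2)\sqrt\sigma\big).
\]
Dividing by $\Delta T$ and using $\sqrt\sigma=|\Delta T|\sqrt{\kappa/T_AT_B}$ gives Eq.~(\ref{eq:key}). \hfill$\square$

\subsection*{A4. Heat flow at arbitrary nonlinearity}

We prove Theorem~\ref{thm:all}. Theorem~\ref{thm:main} gives both bounds for $\epsilon\ge\epsilon_0$, with $\epsilon_0$ large. For $0\le\epsilon\le\epsilon_0$, the total forces $F_A-U'$ and $F_B$, and their derivatives, are $\mathcal O(1)$.

By Lemma~\ref{lem:neg}(a), $J=\langle D_BF_B\rangle=O(\sqrt\sigma)$. Hence $\kappa\le C\sqrt\kappa$, and $\kappa$ is bounded above.

For the lower bound, the commutator of the force-balance operators gives
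\[
\mathcal D_AF_B-\mathcal D_B(F_A-U')=\Delta T\,\lambda .
\]
By Lemma~\ref{lem:neg}(b), $|\Delta T|\inf\lambda\le C\sqrt\sigma\le C|\Delta T|\sqrt\kappa$. Since $\inf\lambda>0$, $\kappa$ is bounded away from zero on $[0,\epsilon_0]$. \hfill$\square$

\end{document}
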